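\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\SI}[1]{\sum\!\!\!\!\!\!\!\int_{#1}}
\newcommand{\fin}[1]{\big[\!\big[\,#1\,\big]\!\big]}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\bmu}{\bar\mu}
\newcommand{\Nf}{N_{\rm f}}
\newcommand{\Nc}{N_{\rm c}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cP}{{\cal P}}
\newcommand{\rmO}{{\cal O}}
\newcommand{\rv}{{\rm v}}
\newcommand{\msbar}{\overline{\rm MS}}

\begin{document}

\title{The three-loop pressure of hot QCD with massive quarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the pressure of hot QCD through $\rmO(g^6\ln(1/g))$ for
arbitrary quark masses and chemical potentials. The main new ingredient is
the three-loop term of $\rmO(g^4)$, whose mass dependence has so far been
known only at zero temperature. We remove its ultraviolet and infrared
divergences analytically, and obtain explicit local terms plus convergent
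sums and integrals in three dimensions. We also extend the massive two-loop
Debye mass to non-zero chemical potentials. The three-loop result reproduces
the massless diagrams, the decoupling of a heavy quark, and the two-loop
relation between the pole and $\msbar$ masses.
\end{abstract}
\maketitle

\section{Introduction}

The QCD pressure enters the expansion rate of the Early Universe, and through
it the abundances of relics that decouple between the QCD and electroweak
scales. In much of this range the temperature $T$ is comparable to the charm,
bottom or top mass, so that the quark concerned can be neither omitted nor
treated as massless. The same problem arises for charm in heavy ion
collisions.

For massless quarks, the expansion in the gauge coupling $g$ is known at
$\rmO(g^2)$~\cite{es}, $\rmO(g^3)$~\cite{jk},
$\rmO(g^4\ln(1/g))$~\cite{tt}, $\rmO(g^4)$~\cite{az},
$\rmO(g^5)$~\cite{zk,bn} and $\rmO(g^6\ln(1/g))$~\cite{klrs}, also at finite
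chemical potentials $\mu_i$~\cite{av}. The $\rmO(g^6)$ term has recently been
completed for Yang--Mills theory~\cite{ym6} and for cold massless quark
matter~\cite{cold6}.

The dependence on the masses $m_i$ is known much less accurately. Laine and
Schr\"oder~\cite{ls}, building on Ref.~\cite{jk}, obtained it at $\rmO(g^2)$
in the $\msbar$ scheme. The orders $g^3$ and $g^4\ln(1/g)$ require only the
one-loop Debye mass. Gorda and S\"appi~\cite{gs} reached $\rmO(g^5)$ by
counting $m_i\sim gT$, which excludes the threshold region and requires no
massive three-loop diagram. Laine, Schicho and Schr\"oder~\cite{lss} computed
the massive two-loop Debye mass at $\mu_i=0$, which fixes the coefficients of
$g^5$ and $g^6\ln(1/g)$ in that case. These coefficients could not be used
in a consistent expansion, however, because the $\rmO(g^4)$ term was missing.
To our knowledge it has been computed with a quark mass only at $T=0$, by
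Kurkela, Romatschke and Vuorinen~\cite{krv}. Massive thermal three-loop
integrals have lately been studied numerically in a scalar--Yukawa
model~\cite{npst}.

Here we compute the $\rmO(g^4)$ term for arbitrary $m_i/T$ and $\mu_i/T$, and
generalise the result of Ref.~\cite{lss} to $\mu_i\neq0$. This raises the
massive pressure to the order known for massless quarks. Our strategy is
that of Arnold and Zhai~\cite{az}: one-loop subdiagrams are split into vacuum
and medium parts, and their large-momentum behaviour is subtracted. As in
Ref.~\cite{ls}, the answer involves integrals for which we have no closed
form. They are all convergent, but we have not evaluated them numerically.

We recall the formalism in Sec.~\ref{se:basic}, state the results in
Sec.~\ref{se:masses}, test them in Sec.~\ref{se:limits}, and conclude in
Sec.~\ref{se:concl}. The derivations are in Appendices~\ref{app:3l} and
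\ref{app:debye}, and the functions that appear are listed in
Appendix~\ref{app:fun}.

\section{Basic formalism}
\label{se:basic}

We consider SU($\Nc$) with $\Nf$ flavours, and let $g\to0$ at fixed
$y_i\equiv m_i^2/T^2$ and $\hat\mu_i\equiv\mu_i/T$. The coupling and the masses
are $\msbar$ parameters at the scale $\bmu$, and the pressure of the vacuum
is subtracted. We write $d_A=\Nc^2-1$, $C_A=\Nc$, $C_F=d_A/2\Nc$, and
\begin{equation}
 h\equiv\frac1{(4\pi)^2}\,,\qquad L\equiv\ln\frac{\bmu^2}{m^2}\,,\qquad
 \partial\equiv\frac{\partial}{\partial\hat\mu}\,,\qquad \zeta_n\equiv\zeta(n)\,.
\end{equation}
Flavour indices are suppressed inside sums over $i$.

Dimensional reduction~\cite{bn,klrs,av} expresses the pressure through
matching coefficients $\alpha_n$ (called $\alpha_{{\rm E}n}$ in these
references), which contain all the dependence on the masses~\cite{ls}.
Eq.~(3.13) of Ref.~\cite{av} can be written as
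\begin{align}
 \frac{p}{T^4}={}&\alpha_1+g^2\alpha_2+\frac{g^3}{4\pi}\frac{d_A}{3}\alpha_4^{3/2}
 +\frac{g^4}{(4\pi)^2}\Big[\tilde\alpha_3-d_AC_A\alpha_4
   \Big(\frac34+\ln\frac{\bmu}{2gT\alpha_4^{1/2}}\Big)\Big]\nonumber\\
 &+\frac{g^5}{(4\pi)^3}d_A\alpha_4^{1/2}\Big[\frac{\alpha_6}{2}
   -C_A^2\Big(\frac{89}{24}+\frac{\pi^2}{6}-\frac{11}{6}\ln2\Big)\Big]\nonumber\\
 &+\frac{g^6\ln g}{(4\pi)^4}d_A\Big[C_A(\alpha_6+\alpha_4\alpha_7)
   +\frac{4(\Nc^2-4)}{3\Nc}\,\xi^2
   -C_A^3\Big(\frac{215}{12}-\frac{805}{768}\pi^2\Big)\Big]+\rmO(g^6)\,.
 \label{p}
\end{align}
Here $hg^4T^4\alpha_3$ is the unresummed three-loop pressure in $d=3-2\epsilon$
spatial dimensions, the Debye mass is
$m_{\rm E}^2=g^2T^2(\alpha_4+\epsilon\alpha_5+hg^2\alpha_6)$, and
\begin{equation}
 \tilde\alpha_3\equiv\lim_{\epsilon\to0}
 \Big[\alpha_3-\frac{d_AC_A}{4\epsilon}(\alpha_4+\epsilon\alpha_5)\Big]\,.
 \label{tilde}
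\end{equation}
The parameter $\xi$ measures the operator ${\rm tr}A_0^3$, and equals
$\sum_i\mu_i/2\pi T$ for massless quarks~\cite{hlp,av}.

In terms of the functions $F_1,\dots,F_4$ of Ref.~\cite{ls}, recalled in
Appendix~\ref{app:fun}, the known coefficients are
\begin{align}
 \alpha_1&=d_A\frac{\pi^2}{45}+4C_A\sum_iF_1\,,\qquad
 \alpha_4=\frac{C_A}{3}+2\sum_i\partial^2F_1\,,\qquad
 \xi=\pi\sum_i\partial^3F_1\,,\label{a1}\\
 \alpha_2&=-\frac{d_AC_A}{144}-d_A\sum_i\Big[\frac{F_2}{6}+F_2^2
   +\frac{y}{8\pi^2}(3L+4)F_2-2yF_4\Big]\,,\\
 \alpha_7&=\frac{C_A}{3}\Big(22\ln\frac{\bmu e^{\gamma_E}}{4\pi T}+1\Big)
   -\frac23\sum_i(L+F_3)\,.
\end{align}
The expressions for $\alpha_4$ and $\xi$ are rederived in
Appendix~\ref{app:debye}. The gluonic part of $\tilde\alpha_3$
is~\cite{az,bn}
\begin{equation}
 \tilde\alpha_3^{\rm YM}=\frac{d_AC_A^2}{144}\Big[\frac{122}{3}\ln\frac{\bmu}{4\pi T}
 +\frac{116}{5}+4\gamma_E-\frac{38}{3}\frac{\zeta'(-3)}{\zeta(-3)}
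 +\frac{148}{3}\frac{\zeta'(-1)}{\zeta(-1)}\Big]\,.
\end{equation}
It remains to find the quark parts of $\tilde\alpha_3$ and $\alpha_6$.

\section{Quark mass thresholds at three loops}
\label{se:masses}

Let $D=d+1$, $\nu=1-\epsilon$ and $\kappa=h/\epsilon$. The momentum $K$ is
bosonic, while $P$ and $Q$ are fermionic, with $P_0=(2n+1)\pi T-i\mu$. With
$\Delta_P=1/(P^2+m^2)$, and $\Delta\equiv\Delta_P$, we define
\begin{gather}
 I_b=\SI{K}\frac1{K^2}\,,\qquad I_f=\SI{P}\Delta_P\,,\qquad X=I_b-I_f\,,\qquad
 (C,U_\mu)(P)=\SI{K}\frac{(1,K_\mu)}{K^2}\Delta_{P-K}\,,\nonumber\\
 (B,Y_\mu)(K)=\SI{P}\big(1,(2P-K)_\mu\big)\Delta_P\Delta_{P-K}\,,\qquad
 W(K)=\SI{P,Q}\frac{\Delta_P\Delta_{P-K}\Delta_Q\Delta_{Q-K}}{(P-Q)^2}\,,\nonumber\\
 \bar\Pi_{\mu\nu}(K)=2\delta_{\mu\nu}I_f
  -\SI{P}(2P-K)_\mu(2P-K)_\nu\Delta_P\Delta_{P-K}\,,\qquad
 G(P)=\nu X+2m^2C(P)\,.
\end{gather}
Let $B_b$ and $\bar\Pi_b$ be the massless bosonic analogues of $B$ and
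$\bar\Pi$, and let $t_{\mu\nu}=K^2\delta_{\mu\nu}-K_\mu K_\nu$. The one-loop gluon
self-energy in Feynman gauge is $g^2(\Pi^g+\Pi^q)$, where~\cite{az}
\begin{equation}
 \Pi^g=C_A(\nu\bar\Pi_b-2tB_b)\,,\qquad \Pi^q=\sum_i\Pi^i\,,\qquad
 \Pi^i=tB-\bar\Pi\,.
\end{equation}
Both parts are transverse. The functions $Y$ and $W$ are finite, and the
others become finite after the subtractions
\begin{gather}
 \hat B=B-\kappa\,,\qquad \hat C=C-\kappa\,,\qquad \hat U=U-\tfrac12\kappa P\,,\qquad
 \hat G=G-3\kappa m^2\,,\nonumber\\
 \hat\Pi^i=\Pi^i-\tfrac23\kappa t\,,\qquad \hat\Pi^g=\Pi^g+\tfrac53C_A\kappa t\,.
 \label{hats}
\end{gather}
At $\epsilon=0$, each one-loop function is the sum of an elementary vacuum
part (superscript v) and a medium part (superscript $T$). The latter is a
one-dimensional integral; see Appendix~\ref{app:fun}.

One loop momentum then remains. Let $F$ be an integrand built from these
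functions at $d=3$, and let $F^\rv$ be its vacuum value. Let $F_{\rm as}$
collect the terms $c_{anl}P_0^a(P^2)^{-n}\ln^l(\bmu^2/P^2)$ with $2n-a\le4$ in
the large-momentum expansion of $F$. We define the finite quantity
\begin{align}
 \fin{F}\equiv{}&T\sum_{P_0\neq0}\int\!\frac{{\rm d}^3p}{(2\pi)^3}(F-F_{\rm as})
  +\sum_{a,n,l}c_{anl}Z_{anl}\nonumber\\
 &+T\,{\rm fp}\!\int\!\frac{{\rm d}^3k}{(2\pi)^3}F(0,{\bf k})
  -{\rm fp}\!\int\!\frac{{\rm d}^4P}{(2\pi)^4}F^\rv\,,
 \label{fin}
\end{align}
where the third term is present only for a bosonic momentum. The first term
converges absolutely. The last two are radial integrals, and ``fp'' is
Hadamard's finite part: one integrates from $k_-$ to $k_+$ and discards the
divergent powers of $k_\pm$ and $\ln(k_\pm/\bmu)$. The constant $Z_{anl}$ is $l!$
times the coefficient of $s^l$ in the Laurent series of $Z_{an}(s,0)$, where
\begin{align}
 Z_{an}(s,\epsilon)&\equiv\SI{P_0\neq0}\frac{P_0^a}{(P^2)^n}\Big(\frac{\bmu^2}{P^2}\Big)^s
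 \nonumber\\
 &=\Big(\frac{e^{\gamma_E}\bmu^2}{4\pi}\Big)^{\epsilon}
 \frac{T\bmu^{2s}\,\Gamma(n+s-\frac d2)}{(4\pi)^{d/2}\,\Gamma(n+s)}\,
 \frac{\zeta(r,x_+)+(-1)^a\zeta(r,x_-)}{(2\pi T)^r}\,.
 \label{Z}
\end{align}
Here $r=2n+2s-a-d$, with $x_\pm=1$ for bosons and
$x_\pm=\frac12\mp i\hat\mu/2\pi$ for fermions.

Our main result is
\begin{equation}
 \boxed{\;\frac{hT^4}{d_A}\big(\tilde\alpha_3-\tilde\alpha_3^{\rm YM}\big)
 =S_0+\sum_{i=1}^{\Nf}\Big[\Big(C_F-\frac{C_A}{2}\Big)S_1+2C_FS_2+R\Big]\;}
 \label{main}
\end{equation}
with
\begin{align}
 S_0&=\fin{(2\hat\Pi^g+\hat\Pi^q)_{\mu\nu}\,\hat\Pi^q_{\mu\nu}/4K^4}\,,\\
 S_1&=\fin{\hat B^2-(4m^2\hat B^2+Y^2+4m^4W)/K^2}-2\fin{\hat C^2}\,,\\
 S_2&=\fin{4m^2\Delta\hat C^2+2\Delta\hat U^2-\Delta^2\hat G^2}\,.
\end{align}
In terms of the thermal tadpoles $b\equiv T^2/12$ and $f\equiv-T^2F_2$, the
local part reads
\begin{align}
 R={}&C_F\Big\{4(b-f+hm^2L)\,T^2F_4+h(b-f)\big[4L(b+2f)-2b+10f\big]\nonumber\\
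 &\qquad+h^2m^2\big[(20-12L)\,b+(12L^2+20L+\tfrac{43}{4})f\big]\Big\}\nonumber\\
 &+C_A\Big\{h\big[\tfrac23b^2+3(2b-f)f+T^4\partial^2F_1\big]
  +h^2m^2\big[(10-6L)\,b+(6L+\tfrac{223}{4})f\big]\Big\}\nonumber\\
 &-\tfrac{15}{2}\Nf h^2m^2f\,.
 \label{R}
\end{align}

For the Debye mass we find
\begin{align}
 \alpha_6={}&\alpha_4\Big[\alpha_7-\frac23C_A+\frac{8\pi^2}{3}\sum_i\partial^2F_2\Big]
 +\frac23C_A^2+\frac{16\pi^2C_F}{d_A}\sum_i\frac{\partial^2\alpha_2}{\partial\hat\mu_i^2}
 \nonumber\\
 &+C_A\sum_i\Big[8F_2+16\pi^2(\partial F_2)^2-\frac{yF_3}{\pi^2}
  -32\pi^2y\,\partial_1\partial_2F_4\Big]\,.
 \label{a6}
\end{align}
In the last term the two distribution functions in $F_4$ carry separate
chemical potentials, which are set equal after the differentiation.
Eqs.~(\ref{main}) and (\ref{a6}) complete Eq.~(\ref{p}).

\section{Limiting cases}
\label{se:limits}

The derivation has an internal check: all the poles cancel, which requires
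the two-loop mass anomalous dimension in each of its colour structures and
the infrared pole in Eq.~(\ref{tilde}). The following limits also test the
finite parts. They are not needed for the derivation.

For $m_i=\mu_i=0$, the function $Y$ and the sunset integral $H$ of
Appendix~\ref{app:3l} vanish. Our $d$-dimensional diagrams,
Eqs.~(\ref{pa}), (\ref{pb}) and (\ref{pc}), then coincide with
Eqs.~(A1q), (A1p) and (A1r) of the second paper of Ref.~\cite{az}.

Next let $\Nf=1$, $\mu=0$ and $m\gg T$, so that the Fermi distributions are
negligible. Expanding in $T/m$ gives, through order $T^4$,
\begin{align}
 S_0&\to C_A\big[12(L-1)h^2m^2b-\tfrac13Lhb^2\big]\,,\nonumber\\
 S_1&\to(12L-4)h^2m^2b+(\tfrac43-2L)hb^2\,,\\
 S_2&\to-8h^2m^2b+(\tfrac13-L)hb^2\,.\nonumber
\end{align}
When $R$ is added, all terms of order $m^2T^2$ cancel, and so does the whole
$C_F$ part. The right-hand side of Eq.~(\ref{main}) tends to
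$\frac23C_ALhb^2$. This is exactly the effect of the decoupling relation
$g^2\to g^2(1-\frac23hg^2L)$ on the two-loop gluon pressure, $-d_AC_Ag^2b^2$.

A complementary test is to keep the terms that are linear in the Fermi
distribution of one flavour and contain no Bose distribution. They must
replace $m$ by the pole mass $M$ in the free pressure, and thereby produce
$2\Nc f(M^2-m^2)$. We take $\bmu=m$ and $n_l=\Nf-1$ massless flavours. The
terms proportional to $f$ are, in units of $h^2m^2f$,
\begin{align}
 S_0&\to C_A(\tfrac{77}{6}+20\zeta_2)-n_l(\tfrac{13}{3}+8\zeta_2)
   -\tfrac{49}{3}+16\zeta_2\,,\nonumber\\
 S_1&\to-48+72\zeta_2-16\big(\pi^2\ln2-\tfrac32\zeta_3\big)\,,\\
 S_2&\to\tfrac{71}{4}-6\zeta_2\,.\nonumber
\end{align}
The bracket in $S_1$ is the on-shell five-propagator integral of
Ref.~\cite{gbgs}; the other entries follow from elementary radial
integrals. Adding $R$ gives
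\begin{align}
 &C_F\big(-\tfrac74+60\zeta_2-16\pi^2\ln2+24\zeta_3\big)
 +C_A\big(\tfrac{1111}{12}-16\zeta_2+8\pi^2\ln2-12\zeta_3\big)\nonumber\\
 &\qquad-n_l\big(\tfrac{71}{6}+8\zeta_2\big)-\tfrac{143}{6}+16\zeta_2\,.
\end{align}
This is the known coefficient of $C_Fh^2g^4$ in $M^2/m^2$~\cite{gbgs}. For
$\Nc=3$ it corresponds to
$M/m=1+\frac43\frac{\alpha_s}{\pi}+(13.44-1.04\,n_l)(\frac{\alpha_s}{\pi})^2$.
None of these three limits probes the $Y^2$ term, which is quadratic in the
Fermi distributions and vanishes at $\mu=0$.

Finally, Eq.~(\ref{a6}) reduces for $m_i\to0$ to the result of
Refs.~\cite{hlp,av}. For $\mu_i=0$ it agrees with Eqs.~(4.3)--(4.6) of
Ref.~\cite{lss}, which were obtained by integration-by-parts reduction. To see
this, one moves the derivatives in Eq.~(\ref{F4}) onto the logarithm, which
gives in particular $\partial F_4=-F_3\,\partial F_2/8\pi^2$.

\section{Conclusions}
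\label{se:concl}

The pressure of hot QCD is now given through $\rmO(g^6\ln(1/g))$ for any quark
masses and chemical potentials, by Eqs.~(\ref{p}), (\ref{main}) and
(\ref{a6}). Mass thresholds therefore need no longer be modelled, at this
order, by rescaling a massless or quenched result. Setting $d_A=C_F=1$,
$C_A=0$ and counting each flavour twice, Eq.~(\ref{main}) also gives the
$\rmO(e^4)$ pressure of QED with a massive electron, one order beyond the
equation of state used for neutrino decoupling in Ref.~\cite{bennett}.

Two tasks remain. One is to tabulate $S_0$, $S_1$ and $S_2$; until this is
done we make no claim about the size of the correction for physical charm and
bottom masses. The other is the non-logarithmic $\rmO(g^6)$ term, which
requires massive four-loop diagrams.

\appendix

\section{The three-loop computation}
\label{app:3l}

We work in Feynman gauge and quote pressures in units of $d_Ag^4$. The quark
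propagator is $S=(\sla{p}+m)\Delta$, with $p\equiv-iP$. The sunset integral is
\begin{equation}
 H\equiv\SI{K}\frac{B}{K^2}=\SI{P}\Delta C\,.
\end{equation}
The diagrams with two gluon self-energies contribute
\begin{equation}
 p_{\rm ring}=\SI{K}\frac{(2\Pi^g+\Pi^q)_{\mu\nu}\Pi^q_{\mu\nu}}{4K^4}\,.
\end{equation}
There are three further diagrams for each flavour. Their reduction to scalar
integrals parallels Refs.~\cite{az,av,krv}.

\medskip\noindent{\em Reduction of the diagrams.}
The first diagram is $-\frac12\Nc{\rm Tr}(S\Sigma)^2$, summed over $P$. Here
$\Sigma=i\sla{a}+a_0$, with $a=2\nu g^2C_F(PC-U)$ and $a_0=Dmg^2C_FC$, and
\begin{equation}
 \tfrac14{\rm Tr}(S\Sigma)^2=2(a\cdot P+ma_0)^2\Delta^2-(a^2+a_0^2)\Delta\,.
\end{equation}
The identity $2P\cdot U=C/\Delta-X$ gives $a\cdot P+ma_0=g^2C_F(\nu C/\Delta+G)$
and $(PC-U)^2=U^2+XC-m^2C^2$. Hence
\begin{equation}
 p_a=C_F\SI{P}\big[(4m^2\Delta-2\nu^2)C^2+4\nu^2\Delta U^2-2\Delta^2G^2\big]\,.
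 \label{pa}
\end{equation}

The second diagram has two crossed gluons. Its quark momenta obey
$P_1+P_3=P_2+P_4$. Write $e_j=P_j^2+m^2$, $e=\sum_je_j$, $k=(P_1-P_4)^2$,
$l=(P_1-P_2)^2$, $(ij)=p_i\cdot p_j$ and $N_j=\sla{p}_j+m$. Let $\{x\}$ denote the
three-loop sum-integral of $x/(e_1e_2e_3e_4kl)$. Then
$p_b=-\frac12(C_F-\frac12C_A)\{\tau\}$, where
\begin{align}
 \tau={}&\tfrac14{\rm Tr}[\gamma_\mu N_1\gamma_\rho N_2\gamma_\mu N_3\gamma_\rho N_4]\nonumber\\
 ={}&-4\nu(\nu+1)m^4+4\nu^2m^2[(12)+(23)+(34)+(41)]
   +4(1+\nu\epsilon)m^2[(13)+(24)]\nonumber\\
 &+4\nu\big[\epsilon(12)(34)+\epsilon(14)(23)-(2+\epsilon)(13)(24)\big]\nonumber\\
 ={}&8m^4+m^2[4\epsilon(k+l)-2e]\nonumber\\
 &+2\nu\big[(k+l)e-k^2-l^2-(e_1+e_3)(e_2+e_4)
   +\epsilon(e_1e_3+e_2e_4)-(2+\epsilon)kl\big]\,.
\end{align}
We used $2(12)=2m^2+l-e_1-e_2$, $2(13)=2m^2+k+l-e_2-e_4$, and their analogues.
Cancelling propagators gives
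\begin{gather}
 \{1\}=\SI{K}\frac{W}{K^2}\,,\quad \{k\}=\SI{K}\frac{B^2}{K^2}\,,\quad
 \{kl\}=\SI{K}B^2\,,\quad \{e_1\}=\SI{P}\Delta C^2\,,\nonumber\\
 \{e_1e_3\}=\SI{P}C^2\,,\quad \{e_1e_2\}=I_bH\,,\quad \{ke_1\}=I_fH\,.
\end{gather}
Furthermore $2k=e-4m^2-l-(P_1+P_2)\cdot(P_3+P_4)$, so that
\begin{equation}
 2\{k^2\}=4I_fH-\SI{K}\Big[B^2+\frac{4m^2B^2+Y^2}{K^2}\Big]\,.
\end{equation}
The remaining terms follow by symmetry, and we obtain
\begin{equation}
 p_b=\Big(C_F-\frac{C_A}{2}\Big)\Big(\SI{K}\Big[\nu(2-\nu)B^2
 -\frac{4m^2B^2+\nu Y^2+4m^4W}{K^2}\Big]
 +\SI{P}(4m^2\Delta-2\nu\epsilon)C^2+4\nu XH\Big).
 \label{pb}
\end{equation}

The third diagram contains a three-gluon vertex. Put $k_{ij}=(P_i-P_j)^2$,
$2s_{ij}=k_{ij}-e_i-e_j$ and $q=2p_1-p_2-p_3$, and let the braces now refer to
the denominator $e_1e_2e_3k_{12}k_{23}k_{31}$. The three terms of the vertex
contribute equally, and $p_c=C_A\{\tau'\}$ with
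\begin{align}
 \tau'&=\tfrac14{\rm Tr}[\gamma_\mu N_1\gamma_\mu N_2\sla{q}N_3]\nonumber\\
 &=-2\nu(4s_{12}s_{13}+s_{12}e_3+s_{13}e_2+2s_{23}e_1)
   +2m^2(2s_{12}+2s_{13}-2s_{23}+e_2+e_3)\nonumber\\
 &\simeq-2\nu(k_{12}k_{13}-2k_{12}e_1+e_1^2-e_1e_2)+2m^2k_{12}\,.
\end{align}
The last step uses the permutation symmetry of the denominator. We have
$\{k_{12}k_{13}\}=I_fH$ and $\{k_{12}e_1\}=I_bH$. In $\{e_1^2\}$ we average the
numerator over $P_1\to P_2+P_3-P_1$, which replaces $e_1$ by
$\frac12(e_2+e_3+k_{12}+k_{13}-k_{23})$. Thus
$\{e_1^2-e_1e_2\}=I_bH-\frac12\SI{P}C^2$, and
\begin{equation}
 p_c=C_A\Big(\SI{P}(\nu+2m^2\Delta)C^2+2\nu XH\Big)\,.
 \label{pc}
\end{equation}

\medskip\noindent{\em Subdivergences.}
The bare parameters are $g_B^2=g^2(1-\beta_0\kappa g^2)$ and
$m_B^2=m^2(1-6C_F\kappa g^2+C_Fz\kappa^2g^4)$, where~\cite{tarrach}
\begin{equation}
 \beta_0=\frac{11C_A-2\Nf}{3}\,,\qquad
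 z=18C_F+3\beta_0-\epsilon\Big(\frac32C_F+\frac{97}{6}C_A-\frac53\Nf\Big)\,.
\end{equation}
The one-loop pressure has the $m^2$-derivative $2\Nc I_f$. The two-loop
pressure is $d_Ag^2(\sum_i\cP-C_A\nu^2I_b^2)$, where~\cite{ls}
\begin{equation}
 \cP=\nu(2I_b-I_f)I_f+2m^2H\,,\qquad
 \frac{\partial\cP}{\partial m^2}=2H-2\SI{P}\Delta^2G\,.
\end{equation}
The counterterms therefore contribute, per flavour,
\begin{equation}
 p_{\rm ct}=z\kappa^2m^2I_f-18C_F\kappa^2m^4\SI{P}\Delta^2-\beta_0\kappa\cP
 -12C_F\kappa m^2\Big(H-\SI{P}\Delta^2G\Big)-\tfrac23C_A\nu^2\kappa I_b^2\,.
\end{equation}

We now insert Eq.~(\ref{hats}) into the diagrams. The traces of the
self-energies are
\begin{equation}
 \Pi^i_{\mu\mu}=(2\nu K^2-4m^2)B-4\nu I_f\,,\qquad
 \Pi^g_{\mu\mu}=C_A\big[4\nu^2I_b-(3\nu+2)K^2B_b\big]\,,
 \label{traces}
\end{equation}
and the cross terms are evaluated with
\begin{gather}
 \SI{K}B=2\SI{P}\Delta\,P\cdot U=I_f^2\,,\qquad \SI{P}C=I_bI_f\,,\nonumber\\
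 \SI{K}\frac{\Pi^i_{\mu\mu}}{K^2}=-2\cP\,,\qquad
 \SI{K}\frac{\Pi^g_{\mu\mu}}{K^2}=C_A(4\nu^2-3\nu-2)I_b^2\,.
\end{gather}
The sum of all diagrams and counterterms becomes, exactly in $\epsilon$,
\begin{align}
 &\SI{K}\frac{(2\hat\Pi^g+\hat\Pi^q)_{\mu\nu}\hat\Pi^q_{\mu\nu}}{4K^4}
 +\sum_i\Big\{\Big(C_F-\frac{C_A}{2}\Big)\SI{K}\Big[\nu(2-\nu)\hat B^2
  -\frac{4m^2\hat B^2+\nu Y^2+4m^4W}{K^2}\Big]\nonumber\\
 &\quad+\SI{P}\Big[\nu\big((2-\nu)C_A-2C_F\big)\hat C^2
  +2C_F\big(4m^2\Delta\hat C^2+2\nu^2\Delta\hat U^2-\Delta^2\hat G^2\big)\Big]+E\Big\}\,,
 \label{hatted}
\end{align}
where
\begin{align}
 E={}&C_F\Big\{4(\nu X-\kappa m^2)H-4\nu\kappa I_fX
  +\kappa^2m^2\big[4I_b+(10+\nu^2-\tfrac32\epsilon)I_f\big]\Big\}\nonumber\\
 &+C_A\Big\{-\nu^2\kappa(2I_b-I_f)I_f-\tfrac13(2\nu+1)(2-\nu)\kappa I_b^2
  +\kappa^2m^2\big[-2I_b+(11-\tfrac{97}{6}\epsilon)I_f\big]\Big\}\nonumber\\
 &+\Nf\kappa^2m^2(-2+\tfrac53\epsilon)I_f\,.
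 \label{E}
\end{align}
Until the poles have cancelled, $b$, $f$ and $F_4$ denote their
$d$-dimensional versions. With $A=he^{\gamma_E\epsilon+L\epsilon}\Gamma(\epsilon)$, the
integrals in $E$ are (cf.\ Appendix A of Ref.~\cite{ls})
\begin{equation}
 I_b=b\,,\qquad I_f=f-\frac{m^2A}{\nu}\,,\qquad
 H=-\frac{m^2A^2}{\nu(1-2\epsilon)}+A\Big(b+\frac{2f}{1-2\epsilon}\Big)+T^2F_4\,.
 \label{IH}
\end{equation}

\medskip\noindent{\em Overall divergences.}
Each integrand $F_\epsilon$ in Eq.~(\ref{hatted}) is regular at $\epsilon=0$. At
large momentum it has the form
\begin{equation}
 F_\epsilon=\sum_{2n-a\le4}\ \sum_{j=0}^{2}c_{an}^{(j)}(\epsilon)\,
 \frac{P_0^a}{(P^2)^n}\Big(\frac{\bmu^2}{P^2}\Big)^{j\epsilon}
 +\rmO(|P|^{-4-\delta})\,,
 \label{expansion}
\end{equation}
with $\delta>0$, uniformly for small $\epsilon$. The coefficients have at most
double poles, which cancel in the sum over $j$. For the vacuum parts this is
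the usual large-momentum expansion. For the medium parts,
Eq.~(\ref{medium}), it is a geometric series when $q<|P|/10$. Larger $q$ give
an exponentially small contribution, since the denominators are bounded away
from zero for ${\rm Re}\,P_0\neq0$ and produce integrable logarithms for
$P_0=0$. The function $W$ has no subdivergence, and the corresponding massless
vacuum integral converges like a power in the ultraviolet and in every soft
region. By power counting~\cite{weinberg}, $T$, $\mu$ and $m$ therefore enter
$W$ only through power-suppressed terms, and its leading term is
$6\zeta_3h^2/K^2$ at $\epsilon=0$~\cite{ckt}.

For $P_0\neq0$, the remainder in Eq.~(\ref{expansion}) is absolutely summable,
and we may set $\epsilon=0$ in it. The explicit terms give
$\sum c_{an}^{(j)}Z_{an}(j\epsilon,\epsilon)$. By Eq.~(\ref{Z}), $Z_{an}$ is
holomorphic near $s=\epsilon=0$ unless $2n-a=4$. In that case
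\begin{equation}
 Z_{an}(s,\epsilon)=\frac{h{\cal N}\,\langle P_0^a/|P|^a\rangle_D}{s+\epsilon}
 +\mbox{holomorphic}\,,\qquad
 {\cal N}=\frac{e^{\gamma_E\epsilon}}{\Gamma(2-\epsilon)}\,,
 \label{pole}
\end{equation}
where $\langle\cdots\rangle_D$ is the $D$-dimensional angular average.
Regularity of $F_\epsilon$ implies
$\sum_jc_{an}^{(j)}(j\epsilon)^l\to l!\,c_{anl}$. The holomorphic parts thus
tend to $\sum c_{anl}Z_{anl}$.

The vacuum integral is treated in the same way after splitting it at
$|P|=\bmu$. It gives the last term of Eq.~(\ref{fin}), together with the pole
of Eq.~(\ref{pole}) for the medium-independent coefficients, which therefore
cancels in the difference. The zero mode has no ultraviolet pole, because no
term $k^{-3}$ occurs at large $k$. Its infrared pole is considered below.
Apart from that pole we have shown that
\begin{equation}
 \SI{P}F_\epsilon-\int_PF^\rv_\epsilon=\fin{F}
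 +\kappa{\cal N}\sum_j\frac{c^{(j)}}{j+1}+\rmO(\epsilon)\,,
 \label{convert}
\end{equation}
where $[F]_4\equiv\sum_jc^{(j)}(\bmu^2/P^2)^{j\epsilon}$ is the coefficient of
$1/P^4$ in the angular average of $F_\epsilon-F_\epsilon^\rv$.

To find $[F]_4$, introduce
\begin{equation}
 \cG=B_b^\rv=he^{\gamma_E\epsilon}\frac{\Gamma(\epsilon)\Gamma^2(1-\epsilon)}{\Gamma(2-2\epsilon)}
 \Big(\frac{\bmu^2}{P^2}\Big)^{\epsilon},\quad
 \hat\cG=\cG-\kappa\,,\quad \omega=(1-2\epsilon)\cG-\frac A\nu\,,\quad \eta=\frac4D\,.
\end{equation}
With $\Pi^\rv=t\pi$, the vacuum parts behave as
\begin{gather}
 B^\rv=\cG+\frac{2m^2\omega}{K^2}+\dots,\quad
 C^\rv=\cG+\frac{m^2\omega}{P^2}+\dots,\quad
 U^\rv=P\Big[\frac{\cG}{2}+\frac{m^2(\omega+\epsilon\cG)}{P^2}+\dots\Big],\nonumber\\
 \pi^i=\frac{2\nu\cG}{2\nu+1}-\frac{4\epsilon m^2\cG}{K^2}+\dots,\qquad
 \pi^g=-C_A\frac{3\nu+2}{2\nu+1}\cG\,.
\end{gather}
The medium parts are expanded in Eq.~(\ref{asy}). Under the angular average,
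$P\theta^fP\to-m^2fP^2/D$ and $P\theta^bP\to0$. Multiplying out, we get
\begin{align}
 [\hat B^2]_4&=4f^2+4m^2f(2\omega-\eta\hat\cG)\,,\qquad
 [m^2\hat B^2/K^2]_4=4m^2f\hat\cG\,,\nonumber\\
 [\hat C^2]_4&=(b+f)^2+2m^2\big[\omega(b+f)-\hat\cG(b-f+\eta f)\big]\,,\qquad
 [m^2\Delta\hat C^2]_4=2m^2(b+f)\hat\cG\,,\nonumber\\
 [\Delta\hat U^2]_4&=f^2+m^2f\big(2\omega+2\epsilon\cG-\tfrac12\eta\hat\cG\big)\,,\nonumber\\
 [\Delta^2\hat G^2]_4&=\nu^2(b-f)^2+2\nu m^2(b-f)(A-\kappa+2\hat\cG)\,,\nonumber\\
 [\hat\Pi^g_{\mu\nu}\hat\Pi^i_{\mu\nu}/2K^4]_4&=2C_Am^2\Big\{\eta f
  \big[(3\nu+2)\cG-\tfrac53(2\nu+1)\kappa\big]
  +2\epsilon(2\nu+1)(2-\nu)\cG b\Big\}\,,\nonumber\\
 [\hat\Pi^q_{\mu\nu}\hat\Pi^q_{\mu\nu}/4K^4]_4&=-4\eta\Nf
  \big[\nu\cG-\tfrac13(2\nu+1)\kappa\big]\sum_im^2f\,.
 \label{list}
\end{align}
The terms with $Y^2$ and $W$ do not contribute. All entries are at most linear
in $\cG$. The last term of Eq.~(\ref{convert}) is thus obtained by multiplying
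them by $\kappa{\cal N}$ and replacing $\cG$ by half of its value at
$P^2=\bmu^2$. The expansions needed are
\begin{gather}
 {\cal N}=1+\epsilon+\big(1-\tfrac12\zeta_2\big)\epsilon^2\,,\qquad
 \cG\to\kappa\big[\tfrac12+\epsilon+\big(2-\tfrac14\zeta_2\big)\epsilon^2\big]\,,\nonumber\\
 A=\kappa\big[1+L\epsilon+\tfrac12(L^2+\zeta_2)\epsilon^2\big]\,.
\end{gather}
The coefficients of $\kappa^2m^2$ are then
\begin{equation}
 \begin{array}{l|l|l}
 &\mbox{from }E&\mbox{from Eq.~(\ref{convert})}\\ \hline
 C_Fb&4-8\epsilon-16(L+1)\epsilon^2&-4+8\epsilon+(4L+36)\epsilon^2\\[1mm]
 C_Ff&7+(8L+\frac92)\epsilon+(16L^2+32L+17+4\zeta_2)\epsilon^2
   &-7-(8L+\frac92)\epsilon-(4L^2+12L+\frac{25}4+4\zeta_2)\epsilon^2\\[1mm]
 C_Ab&(2L-2)\epsilon+(L^2-2L+\zeta_2)\epsilon^2
   &(2-2L)\epsilon-(L^2+4L-10+\zeta_2)\epsilon^2\\[1mm]
 C_Af&9-(2L+\frac{85}6)\epsilon-(L^2-2L+\zeta_2)\epsilon^2
   &-9+(2L+\frac{85}6)\epsilon+(L^2+4L+\frac{223}4+\zeta_2)\epsilon^2\\[1mm]
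 \Nf f&-2+\frac53\epsilon&2-\frac53\epsilon-\frac{15}2\epsilon^2
 \end{array}
\end{equation}
The terms quadratic in $b$ and $f$ are, in units of $\kappa$,
\begin{equation}
 \begin{array}{l|l|l}
 &\mbox{from }E&\mbox{from Eq.~(\ref{convert})}\\ \hline
 C_F&4(b^2-f^2)+4\epsilon(b-f)[L(b+2f)-b+3f]&-4(b^2-f^2)+2\epsilon(b-f)^2\\[1mm]
 C_A&-(b^2+2bf-f^2)+\epsilon[2(2b-f)f-\frac13b^2]&(1+\epsilon)(b^2+2bf-f^2)
 \end{array}
\end{equation}
The poles cancel in every row. In addition, $E$ contains the finite term
$4C_F(b-f+hm^2L)T^2F_4$. Together these give all of Eq.~(\ref{R}) except the
term with $\partial^2F_1$.

\medskip\noindent{\em Infrared divergence.}
Only the zero mode of the ring diagram is more singular than $k^{-2}$ at small
$k$. Its $k^{-4}$ term produces no pole. A $k^{-3}$ term arises from
$\Pi^q_{00}(0)=T^2(\alpha_4^q+\epsilon\alpha_5^q)$, where $\alpha^q$ denotes the
quark part, multiplied by the static part $-2C_Ak^2B_b^{\rm st}$ of
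$\Pi^g_{00}$. Here
\begin{equation}
 B_b^{\rm st}=\frac{T}{8k}\Big(\frac{\bmu}{k}\Big)^{2\epsilon}
 \big[1+2\epsilon\ln2+\rmO(\epsilon^2)\big]\,.
\end{equation}
The finite part in Eq.~(\ref{fin}) omits the integral of this term over
$k<\bmu$, which is
\begin{equation}
 -C_A\Pi^q_{00}(0)\,T\!\int_{k<\bmu}\frac{B_b^{\rm st}}{k^2}
 =hT^2C_A\Pi^q_{00}(0)\Big[\frac1{4\epsilon}+\frac12+\rmO(\epsilon)\Big]\,.
\end{equation}
The pole is exactly the one subtracted in Eq.~(\ref{tilde}). By
Eq.~(\ref{a1}), the constant is $hC_AT^4\sum_i\partial^2F_1$. This completes the
derivation of Eq.~(\ref{main}).

\section{The two-loop Debye mass}
\label{app:debye}

In background field gauge, the static self-energy
$\Pi_{00}(0,k)=\sum_ng_B^{2n}\Pi_n(k^2)$ determines~\cite{lss}
\begin{equation}
 m_{\rm E}^2=g_B^2\Pi_1(0)+g_B^4\big[\Pi_2(0)-\Pi_1(0)\Pi_1'(0)\big]\,.
 \label{mE}
\end{equation}
We read off $\Pi_n(0)$ from the pressure in a constant diagonal background
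$A_0$, in background Feynman gauge. This is a standard device; for the
two-loop potential with quarks see Ref.~\cite{holo}. The background shifts
the chemical potential of colour $a$ by $\delta_a=ig(A_0)_{aa}$, with
$\sum_a\delta_a=0$. The coefficient of $\sum_a\delta_a^2$ in the pressure is
$\Pi_{00}(0)/g^2$.

At one loop the quarks contribute $4T^4\sum_aF_1(y,\hat\mu+\delta_a/T)$. The
quadratic term gives $\alpha_4$. The cubic term, normalised to its massless
limit, gives $\xi$.

At two loops each flavour contributes
$g^2\sum_{ab}(1-\delta_{ab}/\Nc)\,\cP(\mu+\delta_a,\mu+\delta_b)$. Here
$\cP(\mu_1,\mu_2)$ is the generalisation of $\cP$ in which the two quark lines
carry $\mu_1$ and $\mu_2$, and the gluon carries $\lambda=\mu_1-\mu_2$.
Expanding to second order,
\begin{equation}
 \Pi_2^i(0)=C_F\frac{\partial^2\cP(\mu,\mu)}{\partial\mu^2}
 -C_A\frac{\partial^2\cP(\mu_1,\mu_2)}{\partial\mu_1\partial\mu_2}\Big|_{\mu_1=\mu_2=\mu}\,.
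\end{equation}
The mass counterterm in $\Pi_1(0)$ renormalises the first term in the same way
as it renormalises $\alpha_2$. This gives the $C_F$ part of Eq.~(\ref{a6}).

For the second term we take $\lambda$ imaginary and drop odd powers of
$|\lambda|$. These come from the soft zero mode, and are absent from the strict
Taylor expansion in Eq.~(\ref{mE}). The Matsubara sums give
\begin{equation}
 \cP=\nu\big[b(\lambda)(f_1+f_2)-f_1f_2\big]
 +\frac{3-2\epsilon}{1-2\epsilon}m^2A(f_1+f_2)
 +2m^2\big[T^2F_4(\hat\mu_1,\hat\mu_2)+H_{bf}\big]\,,
\end{equation}
up to a constant, with $b(\lambda)=b-2h\lambda^2$ at $\epsilon=0$. The term
$H_{bf}$, in which the gluon and one quark line are on shell, is
\begin{align}
 H_{bf}&=\frac{\phi(\mu_2)-\phi(\mu_1)}{8\pi^2}\int_0^\infty\!{\rm d}k\,
  \big[n_B(k-\lambda)-n_B(k+\lambda)\big]\,,\nonumber\\
 \phi(\mu)&=\frac1{8\pi^2}\int_m^\infty\!{\rm d}E\,
  \big[n_F(E-\mu)-n_F(E+\mu)\big]\ln\frac{E+q}{E-q}\,,
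\end{align}
where $q=\sqrt{E^2-m^2}$. The analytic part of the $k$-integral is $-\lambda$,
and a partial integration gives $\phi'=-2hF_3$. Hence
$H_{bf}=-4h^2\lambda^2F_3+\rmO(\lambda^3)$, and
\begin{equation}
 \frac{\partial^2\cP}{\partial\mu_1\partial\mu_2}=8hf-(f')^2+16h^2m^2F_3
 +2m^2\partial_1\partial_2F_4\,,
\end{equation}
where a prime on $f$ denotes $\partial/\partial\mu$. This gives the second line
of Eq.~(\ref{a6}).

Finally, expanding $\Pi^i_{00}(0,k)$ and using $f''=2B(0)-8\SI{P}P_0^2\Delta^3$
gives
\begin{equation}
 (\Pi_1^i)'(0)=B(0)-\frac43\SI{P}P_0^2\Delta^3
 =\frac23\big[\kappa+h(L+F_3)\big]+\frac{f''}{6}\,.
\end{equation}
Adding the known gluonic part~\cite{lss} and the coupling counterterm,
\begin{equation}
 -\Pi_1'(0)-\beta_0\kappa=h\Big[\alpha_7-\frac23C_A+\frac{8\pi^2}{3}\sum_i\partial^2F_2\Big]\,.
\end{equation}
This is finite and multiplies $\Pi_1(0)=T^2\alpha_4$. The remaining constant
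$\frac23C_A^2$ is fixed by the Yang--Mills value~\cite{bn},
$\alpha_6=\frac19C_A^2[22\ln(\bmu e^{\gamma_E}/4\pi T)+5]$.

\section{Functions determining the mass dependence}
\label{app:fun}

For an on-shell momentum $Q=(-i\sigma E,{\bf q})$ define
\begin{equation}
 \langle\varphi\rangle_f=-\sum_{\sigma=\pm}\int\!\frac{{\rm d}^dq}{(2\pi)^d}
  \frac{n_F(E-\sigma\mu)}{2E}\varphi(Q)\,,\qquad
 \langle\varphi\rangle_b=\sum_{\sigma=\pm}\int\!\frac{{\rm d}^dq}{(2\pi)^d}
  \frac{n_B(E)}{2E}\varphi(Q)\,,
\end{equation}
with $E=\sqrt{q^2+m^2}$ and $E=q$ respectively, and
$n_{B,F}(E)=1/(e^{E/T}\mp1)$. Then $b=\langle1\rangle_b$ and $f=\langle1\rangle_f$.
At $d=3$,
\begin{gather}
 T^4F_1=-\tfrac13\langle q^2\rangle_f\,,\qquad T^2F_2=-f\,,\qquad
 F_3=(4\pi)^2\frac{\partial F_2}{\partial y}\,,\\
 T^2F_4(\hat\mu_1,\hat\mu_2)=\frac1{64\pi^4}\sum_{\sigma,\sigma'}\int_m^\infty\!{\rm d}E\,{\rm d}E'\,
 n_F(E-\sigma\mu_1)\,n_F(E'-\sigma'\mu_2)
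 \ln\frac{EE'-\sigma\sigma'(m^2-qq')}{EE'-\sigma\sigma'(m^2+qq')}\,.
 \label{F4}
\end{gather}
Without arguments, $F_4$ means $F_4(\hat\mu,\hat\mu)$.

At $\epsilon=0$ we have $\hat G=b-f+hm^2L+2m^2\hat C$. With
$\rho=\sqrt{1+4m^2/K^2}$, the vacuum parts are $Y^\rv=0$ and
\begin{align}
 \hat B^\rv&=h\Big[L+2-\rho\ln\frac{\rho+1}{\rho-1}\Big]\,,&
 \hat C^\rv&=h\Big[L+2-\Big(1+\frac{m^2}{P^2}\Big)\ln\Big(1+\frac{P^2}{m^2}\Big)\Big]\,,\nonumber\\
 \hat\Pi^{i,\rv}&=\frac{2t}{3}\Big[\Big(1-\frac{2m^2}{K^2}\Big)\hat B^\rv
   +\frac{2hm^2L}{K^2}-\frac h3\Big]\,,&
 \hat U^\rv&=\frac{P}{2P^2}\big[(P^2+m^2)\hat C^\rv-hm^2(L+1)\big]\,,\nonumber\\
 \hat\Pi^{g,\rv}&=-hC_At\Big[\frac53\ln\frac{\bmu^2}{K^2}+\frac{31}{9}\Big]\,.
\end{align}
The medium parts follow by putting one line on shell:
\begin{align}
 (B,Y)^T&=\sum_\pm\Big\langle\frac{(1,\,2Q\pm K)}{K^2\pm2K\cdot Q}\Big\rangle_f\,,\qquad
 \bar\Pi^T_{\mu\nu}=2f\delta_{\mu\nu}-\sum_\pm
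  \Big\langle\frac{(2Q\pm K)_\mu(2Q\pm K)_\nu}{K^2\pm2K\cdot Q}\Big\rangle_f\,,\nonumber\\
 (C,U)^T&=\Big\langle\frac{(1,\,Q)}{P^2+m^2-2P\cdot Q}\Big\rangle_b
  +\Big\langle\frac{(1,\,P-Q)}{(P-Q)^2}\Big\rangle_f\,.
 \label{medium}
\end{align}
For $B_b^T$ and $\bar\Pi_b^T$ one replaces $f$ by $b$. A principal value is
understood at $K_0=0$. The angular integrals are elementary and leave one
exponentially convergent integral over $q$.

With $w_\mu=\langle Q_\mu\rangle_f$ and
$\theta^{b,f}_{\mu\nu}=\langle Q_\mu Q_\nu\rangle_{b,f}$, the large-momentum
expansions are, for any $d$,
\begin{align}
 B^T&=\frac{2f}{K^2}+\frac{8K\theta^fK}{K^6}+\rmO(K^{-6})\,,\qquad
 Y,\ \Pi^{i,T}=\rmO(K^{-2})\,,\qquad \Pi^{g,T}=\rmO(1)\,,\nonumber\\
 C^T&=\frac{b+f}{P^2}+\frac{2w\cdot P+m^2(f-b)}{P^4}
   +\frac{4P(\theta^b+\theta^f)P}{P^6}+\rmO(P^{-5})\,,\nonumber\\
 U^T&=\frac{fP}{P^2}+\rmO(P^{-2})\,,\qquad 2P\cdot U^T=(P^2+m^2)C^T-b+f\,,
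 \label{asy}
\end{align}
and $B_b^T$ is again obtained by $f\to b$. Since $U^\rv\propto P$ and
$\Pi^\rv\propto t$, these relations, Eq.~(\ref{traces}) and the vacuum parts
determine $F_{\rm as}$ for all the integrands.

The two-loop function $W$ is an absolutely convergent sum-integral at $d=3$.
Its spatial integrations can be done in coordinate space (cf.\
Ref.~\cite{rajantie}). Combining $\Delta_P\Delta_{P-K}$ with a Feynman parameter
$x$ gives the Fourier transform $e^{ix{\bf k}\cdot{\bf r}-M_xr}/8\pi M_x$, where
$M_x^2=m^2+x(1-x)K^2+(P_0-xK_0)^2$. The gluon gives
$e^{-|P_0-Q_0|r}/4\pi r$. The integral over ${\bf r}$ then yields
\begin{equation}
 W(K)=\frac{T^2}{64\pi^2}\sum_{P_0,Q_0}\int_0^1\!
 \frac{{\rm d}x\,{\rm d}x'}{M_xM'_{x'}\big[(|P_0-Q_0|+M_x+M'_{x'})^2+(x-x')^2k^2\big]}\,,
\end{equation}
where $M'$ contains $Q_0$ in place of $P_0$. This form holds for
$\mu^2<m^2+\pi^2T^2$, where ${\rm Re}\,M_x^2>0$; for larger $\mu$ one uses the
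definition. The vacuum value $W^\rv$ is obtained by setting $\mu=0$ and
replacing the sums by integrals.

\begin{thebibliography}{99}

\bibitem{es} E.V.~Shuryak, Sov.\ Phys.\ JETP 47 (1978) 212;
S.A.~Chin, Phys.\ Lett.\ B 78 (1978) 552.
\bibitem{jk} J.I.~Kapusta, Nucl.\ Phys.\ B 148 (1979) 461.
\bibitem{tt} T.~Toimela, Phys.\ Lett.\ B 124 (1983) 407.
\bibitem{az} P.~Arnold and C.~Zhai, Phys.\ Rev.\ D 50 (1994) 7603;
Phys.\ Rev.\ D 51 (1995) 1906 [hep-ph/9410360].
For QED see also C.~Corian\`o and R.R.~Parwani, hep-ph/9405343.
\bibitem{zk} C.~Zhai and B.~Kastening, Phys.\ Rev.\ D 52 (1995) 7232.
\bibitem{bn} E.~Braaten and A.~Nieto, Phys.\ Rev.\ D 53 (1996) 3421
[hep-ph/9510408].
\bibitem{klrs} K.~Kajantie, M.~Laine, K.~Rummukainen and Y.~Schr\"oder,
Phys.\ Rev.\ D 67 (2003) 105008 [hep-ph/0211321].
\bibitem{av} A.~Vuorinen, Phys.\ Rev.\ D 68 (2003) 054017 [hep-ph/0305183].
\bibitem{ym6} K.~Kajantie, P.~Navarrete, R.~Paatelainen, L.~Sandbote,
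Y.~Schr\"oder, K.~Sepp\"anen and A.~Vuorinen, arXiv:2610.23675;
M.~Chala, L.~Gil and J.~L\'opez Miras, arXiv:2610.23676.
\bibitem{cold6} {\em Pressure of cold quark matter at four loops},
arXiv:2612.26762; {\em The full four-loop contribution to the pressure of cold
and dense QCD}, arXiv:2612.27160; {\em Complete four-loop pressure of cold and
dense quark matter}, arXiv:2612.27161.
\bibitem{ls} M.~Laine and Y.~Schr\"oder, Phys.\ Rev.\ D 73 (2006) 085009
[hep-ph/0603048].
\bibitem{gs} T.~Gorda and S.~S\"appi, arXiv:2112.11472.
\bibitem{lss} M.~Laine, P.~Schicho and Y.~Schr\"oder, arXiv:1911.09123.
\bibitem{krv} A.~Kurkela, P.~Romatschke and A.~Vuorinen,
Phys.\ Rev.\ D 81 (2010) 105021 [arXiv:0912.1856].
\bibitem{npst} P.~Navarrete, R.~Paatelainen, K.~Sepp\"anen and
T.V.I.~Tenkanen, arXiv:2507.07014.
\bibitem{hlp} A.~Hart, M.~Laine and O.~Philipsen,
Nucl.\ Phys.\ B 586 (2000) 443.
\bibitem{gbgs} N.~Gray, D.J.~Broadhurst, W.~Grafe and K.~Schilcher,
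Z.\ Phys.\ C 48 (1990) 673.
\bibitem{bennett} J.J.~Bennett, G.~Buldgen, M.~Drewes and Y.Y.Y.~Wong,
arXiv:1911.04504.
\bibitem{tarrach} R.~Tarrach, Nucl.\ Phys.\ B 183 (1981) 384.
\bibitem{weinberg} S.~Weinberg, Phys.\ Rev.\ 118 (1960) 838.
\bibitem{ckt} K.G.~Chetyrkin, A.L.~Kataev and F.V.~Tkachov,
Nucl.\ Phys.\ B 174 (1980) 345.
\bibitem{holo} J.~Maelger, U.~Reinosa and J.~Serreau,
Phys.\ Rev.\ D 97 (2018) 074027; Y.~Guo and Q.~Du, arXiv:1810.13090.
\bibitem{rajantie} A.K.~Rajantie, Nucl.\ Phys.\ B 480 (1996) 729.

\end{thebibliography}
\end{document}
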